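\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]

\def\Oc{{\mathcal O}}
\def\P{{\mathbb P}}
\def\Cc{{\mathcal C}}
\def\Hom{{\mathcal Hom}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title{Liaison Classes of Self-Linked Subschemes of $\P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the even liaison classes of codimension $2$ in $\P^n$ which
contain a locally Cohen--Macaulay self-linked subscheme. A class of curves in
$\P^3$ contains a self-linked curve if and only if its Rao module has a
skew-symmetric self-duality, and it then contains smooth connected ones. For
arbitrary $n$, the condition is that the vector bundle attached to the class
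be, stably, a Lagrangian subbundle of a sum of line bundles. The results hold
in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}

For the language of liaison we refer to \cite{Mi2}. We work over an
algebraically closed field $k$ of any characteristic and write
$S=k[x_0,\dots,x_n]$, $n\ge 3$. The subschemes $Y\subset\P^n$ under study are
nonempty, locally Cohen--Macaulay and of pure codimension $2$. Such a $Y$ is
\emph{self-linked} if $I_Z:I_Y=I_Y$ for a complete intersection $Z$ of two
hypersurfaces. Then $Z$ is a double structure on $Y$, so $Y$ is a
set-theoretic complete intersection.

Which liaison classes contain a self-linked subscheme? The problem goes back to
Rao's paper \cite{Ra3}. Arithmetically Cohen--Macaulay self-linked subschemes
are described by symmetric matrices in \cite{Ra3}, \cite{Va} and \cite{KU}. For
$\chr k\neq 2$, under a parity hypothesis, Casnati and Catanese \cite{CC2}
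describe a given self-linked subscheme by a symmetric map of vector bundles.
The Rao module $H^1_*(I_Y)$ of a self-linked curve is self-dual up to shift,
and the characteristic is known to play a role: a double line of genus $\le -2$
is self-linked exactly when $\chr k=2$ (cf. \cite{Ra3}, \cite{Mi1}, and the
account in \cite{FKL}). To our knowledge, the classes which contain a
self-linked member have not been determined, even in $\P^3$.

Let $M$ be a graded $S$-module of finite length and $M'$ its graded $k$-dual.
A \emph{skew duality} of degree $d$ on $M$ is a nondegenerate $k$-bilinear form
$\beta:M\times M\to k$ such that $\beta(M_i,M_j)=0$ for $i+j\ne d$ and
$$
\beta(sx,y)=\beta(x,sy),\qquad \beta(x,y)=-\beta(y,x)
\qquad (s\in S,\ x,y\in M).
$$
In characteristic $2$ the last condition says only that $\beta$ is symmetric.

A vector bundle is \emph{split} if it is a direct sum of line bundles. We call
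a vector bundle $N$ \emph{Lagrangian} if it is an isotropic subbundle of half
rank in a split bundle $W$ carrying a nondegenerate alternating form
$\omega:W\times W\to\Oc(c)$. We call $N$ \emph{stably Lagrangian} if its sum
with some split bundle is Lagrangian. The Rao bundle of an even liaison class
is recalled in {\bf A} below.

Our answer is the following.

\begin{theorem}
(i) For an even liaison class $\Cc$ of curves in $\P^3$ with Rao module $M$,
the following are equivalent:
\begin{enumerate}
\item $\Cc$ contains a self-linked curve;
\item $\Cc$ contains smooth connected self-linked curves of arbitrarily large
degree;
\item $M$ has a skew duality.
\end{enumerate}

(ii) An even liaison class in $\P^n$, $n\ge3$, contains a self-linked subscheme
if and only if its Rao bundle is stably Lagrangian. It then contains integral
self-linked subschemes of arbitrarily large degree whose singular locus has
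codimension at least $5$ in $\P^n$.

(iii) The class with Rao bundle
$\bigoplus_{p=2}^{n-1}\bigoplus_{e} m(p,e)\,\Omega^p(-e)$ contains a
self-linked subscheme if and only if there is an integer $d$ such that:
\begin{enumerate}
\item $m(p,e)=m(n+1-p,d-e)$ for all $p$ and $e$;
\item if $\chr k\ne2$, $n\equiv 3 \pmod 4$ and $d$ is even, then
$m(\frac{n+1}2,\frac d2)$ is even.
\end{enumerate}

(iv) Let $M$ be any graded $S$-module of finite length.

-- In $\P^3$, for every $d$, the module $M\oplus M'(-d)$ is up to shift the Rao
module of a smooth connected self-linked curve.

-- In $\P^3$, a nonzero cyclic module $M=S/J$ is up to shift the Rao module of
a self-linked curve if and only if $\chr k=2$ and $S/J$ is Gorenstein.

-- In $\P^4$, the module $M$ itself is up to shift $H^1_*(I_Y)$ for a smooth
connected self-linked surface $Y$.
\end{theorem}

The classes in (iii) are those of the arithmetically Buchsbaum subschemes (cf.
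\cite{Ch}).

The necessary conditions use known ideas. The symmetric form on the ideal of
$Y$ in one of the two hypersurfaces is the quadratic sheaf of \cite{CC2}. Skew
pairings on cohomology and the resulting parity conditions appear in \cite{Wa}
and \cite{CC1}. Replacing symmetric maps by pairs of Lagrangian subbundles is
the method of \cite{EPW}. Our contribution is the sufficiency of these
conditions, with smooth representatives for $n\le4$, and a treatment that
needs no hypothesis on parity or on the characteristic.

\section{Preliminaries}

We shall use the following facts.\smallskip

\begin{itemize}
\item[\bf A.] (Rao, cf. \cite{Ra1}, \cite{Ra2}, \cite{Mi2}) Every $Y$ has a
resolution
$$
0\to N\to L\to I_Y\to 0
$$
with $L$ split and $N$ a vector bundle with $H^1_*(N)=0$. We call $N$ a
\emph{Rao bundle} of $Y$. This gives a bijection between even liaison classes
and vector bundles with $H^1_*=0$, taken up to twist and split summands. One
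has $H^1_*(I_Y)\cong H^2_*(N)$, and for $n=3$ this module, up to shift,
determines the class.

\item[\bf B.] (cf. \cite{Va}, Theorem 2.1, or \cite{KU}, Lemmas 2.4 and 2.5)
Let $\Psi$ be a symmetric $(r+1)\times(r+1)$ matrix over a regular local ring.
Let $I$ be the ideal of $r\times r$ minors of its first $r$ columns, $f$ the
upper left $r\times r$ minor, and $g=\det\Psi$. Then $I^2\subset(f,g)$. If $I$
has height $2$, then $f,g$ is a regular sequence and $(f,g):I=I$.

\item[\bf C.] (Bertini) Let $H$ be a vector bundle on $\P^n$ with $H(-1)$
globally generated. Let $\Sigma$ be a locally closed subscheme of its total
space, of codimension $\ge t$ in every fibre, and let $\sigma$ be a general
section. Then $\sigma^{-1}(\Sigma)$ has codimension $\ge t$, and it is smooth
if $\Sigma$ is smooth over $\P^n$.

This holds in every characteristic by a dimension count. Indeed, the sections
of $H$ give all $1$-jets at each point, so failure of transversality at a given
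point has codimension $\ge n+1$ in $H^0(H)$.
\end{itemize}
\smallskip

When an integer $c$ is fixed, we put $A^*=A^\vee(c)$ and write
$\varphi^t:B^*\to A^*$ for the transpose of $\varphi:A\to B$. The bundle
$A\oplus A^*$ carries the \emph{hyperbolic} alternating form
$$
\omega\big((a,\mu),(a',\mu')\big)=\langle a,\mu'\rangle-\langle a',\mu\rangle .
$$
A map $(u,v):N\to A\oplus A^*$ has isotropic image exactly when $v^tu$ is
symmetric.

If $0\to N\to F\to Q\to0$ is an exact sequence of vector bundles with $F$
split, then for every $c$
\begin{equation}
\tag{*} N\oplus Q^*\subset F\oplus F^*\quad\text{is Lagrangian.}
\end{equation}
In particular split bundles are Lagrangian for every $c$. Twists of Lagrangian
bundles are Lagrangian, and so are direct sums of Lagrangian bundles with the
same $c$. Hence being stably Lagrangian depends only on the even liaison class.

\begin{lem}\label{hyp}
A split bundle $W$ with a nondegenerate alternating form is isometric to
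$A\oplus A^*$ for some split bundle $A$.
\end{lem}

\begin{proof}
Let $\ell$ be a line bundle summand of $W$. The surjection
$W\cong W^*\to\ell^*$ splits, which gives a map $\ell^*\to W$. Both $\ell$ and
$\ell^*$ are isotropic, because the form is alternating. So $\ell\oplus\ell^*$
is a hyperbolic subbundle. Its orthogonal complement is a direct summand of
$W$, hence split, and we conclude by induction.
\end{proof}

\begin{lem}\label{pair}
Let $N\subset W$ be Lagrangian, $Q=W/N$ and $d=-c-n-1$. For $1\le i\le n-2$ the
connecting map $\delta:H^i_*(Q)\to H^{i+1}_*(N)$ is bijective, and
$\beta(x,y)=\omega(\delta x\cup y)$ is a perfect pairing
$$
H^i(Q(e))\times H^{n-1-i}(Q(d-e))\to H^n(\Oc(-n-1))=k .
$$
If $n-1=2i$, then $\beta(x,y)=(-1)^i\beta(y,x)$.
\end{lem}

\begin{proof}
The bundle $W$ has no intermediate cohomology, and $\omega$ identifies $N$ with
$Q^*$. With Serre duality this gives the first two assertions.

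For the last one, lift \v Cech cocycles representing $x,y$ to cochains
$\tilde x,\tilde y$ with values in twists of $W$. The coboundary of
$\omega(\tilde x\cup\tilde y)$ is
$\omega(\partial\tilde x\cup\tilde y)+(-1)^i\omega(\tilde x\cup\partial\tilde y)$.
Thus $\omega(\delta x\cup y)+(-1)^i\omega(x\cup\delta y)=0$ in cohomology.
Since $i(i+1)$ is even and $\omega$ is alternating, graded commutativity gives
$\omega(x\cup\delta y)=-\omega(\delta y\cup x)$.
\end{proof}

\section{Self-Linked Subschemes of $\P^n$}

Here we prove (ii).\medskip

I. {\bf Assume} that $Y$ is self-linked by forms $f,g$ of degrees $a,b$. Put
$c=-a-b$ and take a resolution as in {\bf A}, the map $L\to I_Y$ being given by
forms $h_1,\dots,h_r$. Let $G=I_Y/(f)$ and let $U:K\hookrightarrow L$ be the
kernel of $L\to G$. Then $K$ is an extension of $\Oc(-a)$ by $N$. As
$H^1_*(N)=0$, we get
$$
K\cong N\oplus\Oc(-a),\qquad \rank K=\rank L .
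$$

Since $I_Y^2\subset(f,g)$, there are forms $b_{ij}=b_{ji}$ with
$h_ih_j\equiv g\,b_{ij}\pmod f$. They define a symmetric map
$\theta:L\to L^\vee(-b)$. We have $g\,\theta U\equiv0\pmod f$, and $g$ is a
nonzerodivisor modulo $f$. Hence $\theta U=fV$ for a map $V:K\to L^*$, and
$V^tU=U^t\theta U/f$ is symmetric. It remains to show that
$(U,V):K\to L\oplus L^*$ is injective on fibres, that is, that its dual is
surjective.

Work over a local ring $R$ of $\P^n$ and let $\lambda:K\to R$ be linear. As
$fL\subset K$, we may define $\mu:L\to R$ by $\mu(x)=\lambda(fx)$. Then
$\mu|_K=f\lambda$, so $\mu$ induces a map $\bar\mu:G\to R/(f)$. Put
$e=\bar\mu(g)$. For every $t\in G$ we have
$$
te=g\,\bar\mu(t)\quad\text{in } R/(f).
$$
Since $(f,g):I_Y=I_Y$, this shows that $e\in G$. Choose $x_0\in L$ mapping to
$e$. The same equality now reads
$g\langle x_0,\theta x\rangle\equiv g\mu(x)\pmod f$ for all $x\in L$. Cancelling
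$g$, we find a linear form $\nu$ on $L$ with
$\mu(x)=\langle x_0,\theta x\rangle+f\nu(x)$. Restrict to $K$ and divide by $f$:
$$
\lambda(x)=\langle x_0,Vx\rangle+\nu(Ux)\qquad(x\in K).
$$
This is the required surjectivity. So $N\oplus\Oc(-a)$ is Lagrangian.\medskip

II. {\bf Assume} that the class has a Lagrangian Rao bundle $N$, of rank $r$.
By Lemma \ref{hyp}, $N$ is embedded in $W=A\oplus A^*$, with $A$ split of rank
$r$, by a map $(u,v)$ with $v^tu$ symmetric.\smallskip

(a) \emph{The construction.} Put $s=2r+4$, take $m\gg0$ and then $l\gg0$, and
set
$$
B=s\,\Oc(-m),\qquad K=N\oplus B,\qquad L=A\oplus B^* .
$$
Consider maps
$$
\xi:B\to A,\qquad \eta:B\to A^*,\qquad \zeta:B\to B^*,\qquad w:K\to\Oc(l),
$$
with $\zeta$ symmetric. The quadruples $(\xi,\eta,\zeta,w)$ are the sections of
a vector bundle $H$, and $H(-1)$ is globally generated. Define
$$
U=\begin{pmatrix}u&\xi\\ \xi^tv-\eta^tu&\zeta-\eta^t\xi\end{pmatrix}:K\to L,
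\qquad
V=\begin{pmatrix}v&\eta\\0&1\end{pmatrix}:K\to L^* .
$$
The map $(U,V)$ is injective on fibres because $(u,v)$ is, and
$$
V^tU=\begin{pmatrix}v^tu&v^t\xi\\ \xi^tv&\zeta\end{pmatrix}
$$
is symmetric. Thus $K\subset L\oplus L^*$ is Lagrangian for every choice of the
quadruple. Take the quadruple general, and let $Y$ be the scheme defined by the
maximal minors of
$$
\Phi=(U,w):K\to L\oplus\Oc(l).
$$

(b) \emph{Codimension and singularities.} Let $\Sigma$ be the scheme defined by
the same minors in the total space of $H$. We study it in the fibre over a
point of $\P^n$. The locus where $(\xi,\eta):B\to W$ is not surjective has
codimension at least $s-2r+1=5$. Let $H^\circ$ be its complement. A vector
$(x,b)\in N\oplus B$ lies in $\ker\Phi$ exactly when
\begin{equation}
\tag{**} ux+\xi b=0,\quad (\xi^tv-\eta^tu)x+(\zeta-\eta^t\xi)b=0,\quad w(x,b)=0 .
\end{equation}
If $b=0$, the second equation says that $(ux,vx)$ is $\omega$-orthogonal to the
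image of $(\xi,\eta)$. On $H^\circ$ this forces $x=0$. Hence on $H^\circ$ the
kernel of $\Phi$ projects injectively to $B$.

For $b\ne0$, each of the linear maps $\xi\mapsto\xi b$, $\zeta\mapsto\zeta b$
and $w\mapsto w(x,b)$ is surjective. The Jacobian matrix of (**) with respect
to $(\xi,\zeta,w)$ is block triangular, with these maps on the diagonal. So
(**) defines a smooth subscheme of codimension $r+s+1$ in
$H^\circ\times\P^{r+s-1}$. Over the open set where $\dim\ker\Phi\le1$, this
subscheme projects isomorphically onto $\Sigma$. The same calculation works as
the point of $\P^n$ varies. Thus on that open set $\Sigma$ has codimension $2$
and is smooth over $\P^n$.

Next fix a $2$-dimensional subspace of $K$ which injects into $B$. Requiring
it to lie in $\ker\Phi$ imposes $2r$ independent conditions on $\xi$. Once
$\xi,\eta$ are given, it imposes at least $2s-1$ conditions on $\zeta$, and it
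imposes $2$ conditions on $w$. The locus $\dim\ker\Phi\ge2$ in $H^\circ$
therefore has codimension at least
$$
2(r+s)+1-2(r+s-2)=5 .
$$
By {\bf C}, the scheme $Y$ has codimension $\ge2$ and is smooth outside a
subset of codimension $\ge5$ in $\P^n$.\smallskip

(c) \emph{The class and the degree.} Put
$$
a=c_1(L)-c_1(K)=c_1(A)-c_1(N)+s(2m+c).
$$
The Hilbert--Burch theorem gives an exact sequence
$$
0\to K\xrightarrow{\ \Phi\ } L\oplus\Oc(l)\to I_Y(a+l)\to0 .
$$
We have $H^1_*(K)=0$, and $l$ exceeds the degrees of all summands of $L$. Hence
$H^0(I_Y(j))=0$ for $j<a$. As $a>0$, the scheme $Y$ is nonempty. It is
locally Cohen--Macaulay of pure codimension $2$, and by {\bf A} it lies in the
given class.

Moreover $H^1(I_Y)\cong H^2(N(-a-l))=0$ for $l\gg0$, so $Y$ is connected. By
(b) and Serre's criterion $Y$ is normal, hence integral. A cone over $Y$ is a
hypersurface of degree at most $\deg Y$, so $\deg Y\ge a$. This is arbitrarily
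large with $m$.\smallskip

(d) \emph{The self-linkage.} The quotient of $L\oplus L^*$ by $K$ is $K^*$, and
$\Ext^1(K^*,\Oc(l))=H^1(K(l-c))=0$. So $w$ extends to $L\oplus L^*$: there are
$p:\Oc(c-l)\to L$ and $q:L\to\Oc(l)$ with $w=p^tV+qU$. Replacing $w$ by $p^tV$
does not change $Y$. Put
$$
\Psi=\begin{pmatrix}U&p\\p^tV&0\end{pmatrix},\qquad f=\det U,\qquad g=\det\Psi .
$$
We show that $Y$ is self-linked by the forms $f,g$.

Near any point there is a symmetric $T:L\to L^*$ for which $V+TU$ is
invertible. It suffices to find $T$ in the fibre. Let $K_0=\ker V$, write
$L=UK_0\oplus C$, and choose $T$ nondegenerate on $UK_0$ with radical $C$.
Suppose that $(V+TU)x=0$. For every $x_0\in K_0$,
$$
\langle Ux_0,TUx\rangle=-\langle Ux_0,Vx\rangle=-\langle Ux,Vx_0\rangle=0 .
$$
Hence $Ux\in C$, so $TUx=0$ and $Vx=0$. Then $Ux\in C\cap UK_0=0$, and
therefore $x=0$.

Now add $p^tT$ times the first block row of $\Psi$ to its last row, and
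multiply the first block column on the right by $(V+TU)^{-1}$. The result is
$$
\begin{pmatrix}U(V+TU)^{-1}&p\\p^t&p^tTp\end{pmatrix}.
$$
This matrix is symmetric, because $(V+TU)^tU$ is. The operations preserve the
ideal $I_Y$ of maximal minors of the first block column, and they multiply $f$
and $g$ by units. By {\bf B}, the forms $f,g$ have no common zero outside $Y$,
and they define a complete intersection $Z$ with $I_Z:I_Y=I_Y$. This proves
(ii).

\section{Self-Linked Curves in $\P^3$}

Here we prove (i) and the first two assertions of (iv). The implication
(2) $\Rightarrow$ (1) is clear.\medskip

I. {\bf Assume} (1). By (ii), the class has a Lagrangian Rao bundle $N$. Up to
shift, $M\cong H^2_*(N)\cong H^1_*(Q)$. Lemma \ref{pair} with $i=1$ gives a
nondegenerate skew-symmetric form $\beta$ on $M$. It satisfies
$\beta(sx,y)=\beta(x,sy)$, since $\delta$ is $S$-linear and the cup product is
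$S$-bilinear. So (3) holds.\medskip

II. {\bf Assume} (3). Let $\beta$ be a skew duality of degree $d$ on $M$, and
put $c=-d-4$. Sheafify the minimal free resolution of $M$:
$$
0\to F_4\to F_3\to F_2\to F_1\to F_0\to0 .
$$
With $N=\coker(F_4\to F_3)$ and $Q=\ker(F_1\to F_0)$ we have an exact sequence
of vector bundles
\begin{equation}
\tag{***} 0\to N\to F_2\to Q\to0 .
\end{equation}
Here $H^1_*(N)=0$, $H^1_*(Q)=M$, and the connecting map
$\delta:M\to H^2_*(N)$ is bijective. By (ii) and {\bf A}, assertion (2) will
follow once we find a form on $F_2$ for which $N$ is Lagrangian.

The dual of the resolution of $M$ is the minimal resolution of
$\Ext^4_S(M,S)$. Thus $Q^\vee=\coker(F_0^\vee\to F_1^\vee)$ is obtained from
that module just as $N$ is obtained from $M$. Isomorphisms of modules lift to
isomorphisms of minimal resolutions. So every graded isomorphism
$H^2_*(N)\to H^2_*(Q^*)$ comes from an isomorphism $N\to Q^*$. By Serre duality
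we may therefore choose an isomorphism $\psi:N\to Q^*$ with
$$
\psi(\delta x)\cup y=\beta(x,y)\qquad(x\in M_e,\ y\in M_{d-e}).
$$

Let $\Bil=\Hom(Q,Q^*)$ be the bundle of $\Oc(c)$-valued bilinear forms on $Q$,
and let $\Alt\subset\Bil$ be the subbundle of alternating forms.

\begin{lem}\label{inj}
(a) Let $\varepsilon\in H^1(\Bil)$. If $\varepsilon\cup x\cup y=0$ in
$H^3(\Oc(-4))$ for all $e$ and all $x\in M_e$, $y\in M_{d-e}$, then
$\varepsilon=0$.

(b) The map $H^1(\Alt)\to H^1(\Bil)$ is injective.
\end{lem}

\begin{proof}
(a) By Serre duality, $\varepsilon\cup x=0$ in $H^2_*(Q^*)$ for all $x\in M$.
We have $H^1_*(Q^*)=0$. So the sequence $0\to Q\to F_1\to F_0\to0$ gives an
injection
$$
H^1(\Bil)=\Ext^1(Q,Q^*)\to\Ext^2(F_0,Q^*).
$$
Up to sign, the components of the image of $\varepsilon$ are its products with
the generators of $M$ given by $F_0$. Hence $\varepsilon=0$.

(b) The quotient $\Bil/\Alt$ is the bundle $(S^2Q^\vee)(c)$ of quadratic forms,
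and we must show that its sections lift to $\Bil$. There is an exact Koszul
complex
$$
0\to\Lambda^2F_0^\vee\to F_0^\vee\otimes F_1^\vee\to S^2F_1^\vee\to S^2Q^\vee\to0 .
$$
Split bundles on $\P^3$ have $H^1_*=H^2_*=0$, so every section of
$(S^2Q^\vee)(c)$ lifts to $(S^2F_1^\vee)(c)$. As $F_1$ is split, it lifts
further to $F_1^\vee\otimes F_1^\vee(c)$, which maps to $\Bil$.
\end{proof}

Choose splittings $\sigma_i:Q\to F_2$ of (***) on the standard affine open
sets. Put $b_{ij}=\psi\circ(\sigma_j-\sigma_i)$. This is a cocycle of $\Bil$,
and its class $b$ is the image under $\psi$ of the extension class of (***).
Therefore
$$
b\cup x\cup y=\pm\,\psi(\delta x)\cup y=\pm\,\beta(x,y),
$$
with a sign independent of $x$ and $y$. The classes $x,y$ have cohomological
degree $1$, so $b^t\cup x\cup y=-\,b\cup y\cup x$. It follows that
$$
(b-b^t)\cup x\cup y=\pm\big(\beta(x,y)+\beta(y,x)\big)=0 .
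$$
The forms $b_{ij}-b_{ij}^t$ are alternating. By both parts of Lemma \ref{inj},
there are local alternating forms $a_i$ with $b_{ij}-b_{ij}^t=a_j-a_i$.

For local sections $z,z'$ of $N$ and $q,q'$ of $Q$, put
$$
\omega_i(z+\sigma_iq,\ z'+\sigma_iq')=\psi(z)(q')-\psi(z')(q)+a_i(q,q').
$$
The relation $b_{ij}-b_{ij}^t=a_j-a_i$ says exactly that $\omega_i=\omega_j$ on
overlaps. We obtain an alternating form on $F_2$ for which $N$ is isotropic.
Since $\psi$ is an isomorphism, the form is nondegenerate and $N$ has half
rank. This proves (i).\medskip

The module $M\oplus M'(-d)$ has the skew duality
$\big((x,\mu),(y,\nu)\big)\mapsto\nu(x)-\mu(y)$, which gives the first
assertion of (iv). For $M=S/J$, any form with $\beta(sx,y)=\beta(x,sy)$
satisfies $\beta(x,y)=\beta(1,xy)$, so it is symmetric. A nondegenerate
homogeneous form of this kind exists exactly when $S/J$ is Gorenstein. It is
skew-symmetric exactly when $\chr k=2$. This gives the second assertion.\medskip

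\textsc{Remark.} Indecomposable modules occur in every characteristic. Take
$M_0=M_1=k^3$. Let $x_0,x_1,x_2$ act from $M_0$ to $M_1$ by cross product with
the three basis vectors, and let $x_3$ act by zero. Setting
$\beta(x,y)=-\beta(y,x)=x\cdot y$ for $x\in M_0$, $y\in M_1$ defines a skew
duality of degree $1$. A graded endomorphism $(P_0,P_1)$ of $M$ satisfies
$z\times P_0x=P_1(z\times x)$ for all $x,z$. Taking $z=x$ shows that $P_0$ is a
scalar, and then $P_1$ is the same scalar. So $M$ is indecomposable.

\section{Buchsbaum Classes and Surfaces in $\P^4$}

We now prove (iii). Let $N$ be the bundle in its statement. Then
$m(p,e)=h^p(N(e))$ for $2\le p\le n-1$, and adding a split bundle to $N$ does
not change these numbers.\medskip

I. {\bf Assume} that the class contains a self-linked subscheme. By (ii), the
sum of $N$ and a split bundle is Lagrangian. The perfect pairing of Lemma
\ref{pair}, with $i=p-1$, gives condition (1). If $n\equiv3\pmod4$ and $d$ is
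even, the same lemma gives a nondegenerate skew-symmetric form on a vector
space of dimension $m(\frac{n+1}2,\frac d2)$. For $\chr k\ne2$ this dimension
is even, which is condition (2).\medskip

II. {\bf Assume} (1) and (2), and put $c=-d-n-1$. Apply (*) to the Koszul
sequence
$$
0\to\Omega^p(-e)\to\Lambda^pS_1\otimes\Oc(-p-e)\to\Omega^{p-1}(-e)\to0 .
$$
It shows that $\Omega^p(-e)\oplus\Omega^{n+1-p}(e-d)$ is Lagrangian for this
$c$. By (1), the bundle $N$ is a direct sum of such pairs and of at most one
further summand $\Omega^p(-e)$, with $2p=n+1$ and $2e=d$.

If this further summand occurs, then by (2) either $p$ is odd or $\chr k=2$. In
both cases the exterior product is a nondegenerate alternating form on
$\Lambda^pS_1\otimes\Oc(-p-e)$ with values in $\Oc(c)$. The subbundle
$\Omega^p(-e)$ has half rank, and it is isotropic because $\Omega^{n+1}=0$ (cf.
\cite{EPW} for this example). So $N$ is Lagrangian, and (iii) follows from
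(ii).\medskip

Finally, let $n=4$ and let $M$ be any graded module of finite length. Sheafify
a free resolution $F_\bullet$ of $M$, and put $Q=\ker(F_1\to F_0)$ and
$N=\ker(F_2\to Q)$. The only intermediate cohomology modules of these two
bundles are $H^1_*(Q)=M$ and $H^2_*(N)=M$. By Serre duality,
$H^1_*(Q^\vee)=H^2_*(Q^\vee)=0$. Hence $N\oplus Q^\vee$ has $H^1_*=0$ and
$H^2_*=M$, and it is Lagrangian by (*). Applying (ii) to its class gives the
last assertion of (iv). \qed

\end{document}
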